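\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,fullpage}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\bscd}{\ensuremath{\mathcal{B}\Sigma_2}}
\newcommand{\ls}[2]{\lesssim_{#1}^{#2}}
\newcommand{\eqv}[2]{\cong_{#1}^{#2}}
\newcommand{\ins}[1]{\rightsquigarrow_{#1}}
\newcommand{\al}{\mathsf{alph}}
\newcommand{\dol}{\mathord{\$}}
\newcommand{\sep}{\mathord{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\title{Quantifier Alternation for Infinite Words: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Pierron, Place and Zeitoun proved that over infinite words, separation is
  decidable for the levels $\Sigma_2$ and $\Sigma_3$ of the quantifier
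  alternation hierarchy, and that membership is decidable for \bscd.

  We give a short proof of this theorem. Each of the three problems is reduced
  to finitely many instances of the same problem over finite words, which are
  read off an automaton for the input. The reductions rely only on elementary
  properties of Ehrenfeucht-Fra\"iss\'e games and B\"uchi automata.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to understand a logic over words is to look for an algorithm
recognizing the regular languages that it defines. This is the
\emph{membership} problem. For first-order logic, it was solved by
Sch\"utzenberger, McNaughton and Papert~\cite{Sch,MP} over finite words, and by
Perrin~\cite{Per} over infinite words. The question is much harder for the
fragments $\Sigma_i$ and $\mathcal{B}\Sigma_i$, obtained by limiting the number
of quantifier alternations. There, progress came from a more general problem,
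\emph{separation}, which asks for a sentence that is true on one given language
and false on another.

Over finite words, Place and Zeitoun~\cite{PZ} solved $\Sigma_2$-separation and
\bscd-membership, and Place~\cite{Pl} solved $\Sigma_3$-separation. Recent
preprints~\cite{PZ26,All} address the higher levels; we do not use them. Over
infinite words, $\Sigma_2$-membership was decided by Diekert and
Kufleitner~\cite{DK}. Pierron, Place and Zeitoun~\cite{PPZ} then lifted all three
results of~\cite{PZ,Pl} to infinite words. The case of \bscd{} was obtained
independently by Kufleitner and Walter~\cite{KW}.

This paper gives a simpler proof of the theorem of~\cite{PPZ}. Like~\cite{PPZ}
and~\cite{KW}, we start from the results for finite words, and we ask less of
them than~\cite{PPZ} does. The simplifications are the following.

\begin{itemize}[label=--,leftmargin=*]
\item For $\Sigma_3$, the algorithm of~\cite{PPZ} is built on \emph{mixed
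    chains}, which are extracted from an auxiliary computation inside the
  algorithm of~\cite{Pl}. Its completeness is proved by two nested pumping
  arguments. We need only yes-or-no answers to ordinary separation questions,
  and we replace the inner pumping argument by the rotation of a cycle.
\item For \bscd, the proof of~\cite{PPZ} analyzes chains of arbitrary length by
  means of a graph attached to an $\omega$-semigroup. The proof of~\cite{KW}
  combines the syntactic monoid, the alphabetic topology and a study of
  monomials. We work with residuals, and each direction comes down to one
  sequence of inequalities.
\end{itemize}

Several ideas are borrowed. The preorders and their properties in
Section~\ref{sec:prelim} are standard, and appear in~\cite{PZ,PPZ}.
Sections~\ref{sec:wit} and~\ref{sec:s2} recast for automata the first pumping
argument and the $\Sigma_2$ algorithm of~\cite{PPZ}, and the configuration that
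we detect in Section~\ref{sec:s3} is a variant of their mixed chains. The
criterion of Section~\ref{sec:b2} is a version for residuals of the one
in~\cite{KW}. The idea of extending a prefix of one infinite word until it is
equivalent to a prefix of another also comes from~\cite{KW}. Finally, coding the
loops of an automaton by finite words with markers goes back to Calbrix, Nivat
and Podelski~\cite{CNP}.

\section{Presentation of the Problem}

\subsection{The Hierarchy}

We keep the terminology of~\cite{PPZ}. Over a finite alphabet $A$, a \emph{word}
is finite and an \emph{$\omega$-word} is infinite. The set of $\omega$-words is
$A^\infty$, and $u^\infty=uuu\cdots$. \emph{Languages} are subsets of $A^+$ and
\emph{$\omega$-languages} are subsets of $A^\infty$. We write $\al(x)$ for the
set of letters of $x$.

First-order formulas speak about positions, using the order $<$ and one unary
predicate per letter. The $\Sigma_0$ and $\Pi_0$ formulas are the
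quantifier-free ones. The class $\Sigma_i$ is the closure of $\Pi_{i-1}$ under
$\wedge,\vee,\exists$, and $\Pi_i$ is the closure of $\Sigma_{i-1}$ under
$\wedge,\vee,\forall$. On nonempty structures, this is equivalent to the usual
definition by prenex forms. A \bscd{} sentence is a Boolean combination of
$\Sigma_2$ sentences.

\subsection{Decision Problems}

Let $\mathcal F$ be one of these fragments. \emph{$\mathcal F$-membership} asks
whether a given regular language, or $\omega$-language, is definable in
$\mathcal F$. \emph{$\mathcal F$-separation} asks, given two of them $L_1$ and
$L_2$, whether some $\mathcal F$-definable $K$ satisfies $L_1\subseteq K$ and
$K\cap L_2=\emptyset$. Our goal is the following theorem.

\begin{theorem}[Pierron, Place and Zeitoun]\label{thm:main}
  For regular $\omega$-languages, the following problems are decidable:
  \begin{enumerate}[label=$\alph*)$]
  \item $\Sigma_2$-separation,
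  \item \bscd-membership,
  \item $\Sigma_3$-separation.
  \end{enumerate}
\end{theorem}

Apart from textbook facts on games and B\"uchi automata, the only result that we
import is its counterpart for finite words.

\begin{theorem}[\cite{PZ,Pl}]\label{thm:fin}
  For regular languages of finite words over any finite alphabet,
  $\Sigma_2$-separation, \bscd-membership and $\Sigma_3$-separation are
  decidable.
\end{theorem}

Theorem~\ref{thm:fin} is also taken as given in~\cite{PPZ}. It amounts to the
special case of Theorem~\ref{thm:main} where the inputs have the form
$K\sep^\infty$, with $\sep$ a new letter.

Section~\ref{sec:prelim} sets up the tools, and Section~\ref{sec:wit} describes
the witnesses of inseparability. Items $a)$, $b)$ and $c)$ are proved in
Sections~\ref{sec:s2}, \ref{sec:b2} and~\ref{sec:s3}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logical Preorders}

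Throughout, $1\le i\le 3$ and $k\ge1$. Let $x,y$ be two (possibly empty) words
or two $\omega$-words. We write $x\ls ik y$ if $y$ satisfies all $\Sigma_i$
sentences of quantifier rank at most $k$ that hold in $x$. The associated
equivalence $\eqv ik$ has finite index, and both relations become finer as $k$
grows. A language or $\omega$-language is \bscd-definable if and only if it is a
union of $\eqv2k$-classes for some $k$.

Given two languages or two $\omega$-languages, we write $K_1\ins i K_2$ if for
every $k$, there are $x_1\in K_1$ and $x_2\in K_2$ with $x_1\ls ik x_2$.

\begin{fact}\label{fct:sep}
  $K_1$ is not $\Sigma_i$-separable from $K_2$ if and only if $K_1\ins iK_2$.
\end{fact}

\begin{proof}
  There are finitely many sentences of rank at most $k$ up to equivalence. Hence
  the upward closure of $K_1$ for $\ls ik$ is the least superset of $K_1$
  defined by a $\Sigma_i$ sentence of rank at most $k$. So $K_1$ is separable
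  from $K_2$ exactly when one of these closures avoids $K_2$.
\end{proof}

By the Ehrenfeucht-Fra\"iss\'e theorem, $x\ls ik y$ holds if and only if
Duplicator wins the $k$-round game in which Spoiler starts on the side of $x$
and may change sides at most $i-1$ times, possibly before the first round. The
same is true for formulas with free variables and words with distinguished
positions.

\begin{lemma}\label{lem:basic}
  The preorders have the following properties.
  \begin{enumerate}
  \item If $x$ is a scattered subword of $y$, then $x\ls1k y$. If $x\ls1k y$,
    then $\al(x)\subseteq\al(y)$.
  \item If $i\ge2$ and $x\ls ik y$, then $x\eqv{i-1}k y$. In particular,
    $\al(x)=\al(y)$.
  \item \emph{(Products)} If $x_h\ls ik y_h$ for all $h$, then
    $x_1x_2\cdots\ls ik y_1y_2\cdots$, for finite and infinite products.
  \item \emph{(Cuts)} If $x_1ax_2\ls i{k+1}y$ with $a\in A$, then $y=y_1ay_2$
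    with $x_1\ls ik y_1$ and $x_2\ls ik y_2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Existential sentences pass from a substructure to the whole structure, and can
  state that a letter occurs. This gives (1). Item~(2) holds because $\Sigma_i$
  contains $\Sigma_{i-1}$ and $\Pi_{i-1}$. For~(3), Duplicator plays separately
  in each pair $(x_h,y_h)$. For~(4), let Spoiler open on the displayed $a$, and
  cut $y$ at Duplicator's answer. Her strategy for the $k$ remaining rounds
  restricts to each side of the cut.
\end{proof}

We use (1)--(3) without further mention. By gluing the letter $a$ back to $x_2$
and $y_2$, we may also cut along any factorization whose second factor is
nonempty. Each cut costs one unit of rank.

A nonempty word $e$ is \emph{$k$-idempotent} if $ee\eqv3k e$. As $\eqv3k$ is a
congruence of finite index, every nonempty word has a $k$-idempotent power.

\begin{lemma}[Absorption]\label{lem:abs}
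  Let $i\in\{2,3\}$, let $e$ be $k$-idempotent, let $g$ be a word and let $y$ be
  an $\omega$-word. Then
  \[
    g\ls{i-1}k e\ \Longrightarrow\ e\ls ik ege
    \qquad\text{and}\qquad
    y\ls{i-1}k e^\infty\ \Longrightarrow\ e^\infty\ls ik ey.
  \]
  For $i=2$, the hypothesis holds as soon as all letters of $g$, respectively of
  $y$, occur in $e$.
\end{lemma}

\begin{proof}
  Let $\varphi$ be a $\Sigma_i$ sentence of rank at most $k$. Write it as
  $\exists z_1\cdots\exists z_m\,\psi$, where $\psi$ is $\Pi_{i-1}$ of rank at
  most $k$. Suppose that $m$ positions satisfy $\psi$ in some word or
  $\omega$-word, and that a factor $x$ contains none of them. Then $\psi$
  remains true when $x$ is replaced by any $x'\ls{i-1}k x$. Indeed, Duplicator
  can copy Spoiler's moves outside this factor, so that the $\Sigma_{i-1}$
  formula $\neg\psi$ would pass from the new structure to the old one.

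  If $\varphi$ holds in $e$, it holds in $e^{m+1}$, where some copy of $e$
  contains none of the $m$ positions. Replace this copy by
  $ege\ls{i-1}k e^3\eqv3k e$. The resulting word satisfies $\varphi$ and is
  equivalent to $ege$. If $\varphi$ holds in $e^\infty$, the $m$ positions lie
  in a prefix $e^h$ with $h\geq1$. Replace the remaining suffix by $y$. Then
  $\varphi$ holds in $e^hy\eqv3k ey$.

  Finally, a word over $\al(e)$ is a scattered subword of a power of $e$, and an
  $\omega$-word over $\al(e)$ is a scattered subword of $e^\infty$.
\end{proof}

\subsection{B\"uchi Automata}

We refer to~\cite{PP} for background. Given a nondeterministic B\"uchi
automaton, two states $p,q$ and $B\subseteq A$, we use the following regular
sets:
\begin{itemize}[label=--,leftmargin=*]
\item $L_q$, the $\omega$-words accepted from $q$;
\item $P_{p,q}$, the nonempty words labeling a path from $p$ to $q$;
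\item $F_p$, the nonempty words labeling a cycle at $p$ that visits an accepting
  state;
\item $F_{p,B}=\{v\in F_p\mid\al(v)=B\}$.
\end{itemize}

\begin{lemma}\label{lem:lasso}
  For every $y\in L_q$ and every $k$, there are a state $r$, a word
  $w\in P_{q,r}$ and a $k$-idempotent $f\in F_r$ such that $wf^\infty\eqv3k y$.
\end{lemma}

\begin{proof}
  The class of $y$ is first-order definable, hence accepted by a second B\"uchi
  automaton. Take accepting runs on $y$ in both automata. Some pair of states
  occurs infinitely often. Choose two occurrences, after the start, between
  which both runs visit accepting states. Let $w$ be the word read before the
  first one, and let $f$ be a $k$-idempotent power of the word read in between.
\end{proof}

\section{Witnesses for $\omega$-Languages}\label{sec:wit}

For both separation problems, we present the inputs as $L_1=L_{p_0}$ and
$L_2=L_{q_0}$, where $p_0,q_0$ are states of a single B\"uchi automaton with $N$
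states. Let $i\in\{2,3\}$. A \emph{$\Sigma_i$-witness of rank $k$} consists of
states $p,q$ and of
\[
  u\in P_{p_0,p},\qquad u'\in P_{q_0,q},\qquad v\in F_p,\qquad t\in P_{q,q},
  \qquad y\in L_q,
\]
such that
\[
  u\ls ik u',\qquad v\ls ik t,\qquad y\ls{i-1}k v^\infty .
\]
The point of this definition is that $\omega$-words are compared only at level
$i-1$.

\begin{proposition}\label{prop:wit}
  Let $i\in\{2,3\}$ and $k\geq1$.
  \begin{enumerate}
  \item If there is a $\Sigma_i$-witness of rank $k$, then $x_1\ls ik x_2$ for
    some $x_1\in L_1$ and $x_2\in L_2$.
  \item If $x_1\ls i{k+N+1}x_2$ for some $x_1\in L_1$ and $x_2\in L_2$, then
    there is a $\Sigma_i$-witness of rank $k$.
  \end{enumerate}
  Hence $L_1\ins iL_2$ if and only if there are $\Sigma_i$-witnesses of all
  ranks.
\end{proposition}

\begin{proof}
  (1) Raising $v$ and $t$ to a common power, we may assume that $v$ is
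  $k$-idempotent. Absorption gives $uv^\infty\ls ik uvy\ls ik u'ty$. The first
  $\omega$-word is in $L_1$ and the last one is in $L_2$.

  (2) By Lemma~\ref{lem:lasso}, we may assume that $x_1=uv^\infty$ with
  $u\in P_{p_0,p}$ and $v\in F_p$. Cutting $N+1$ times, we get
  $x_2=u't_1\cdots t_Nx$ with $u\ls ik u'$, $v\ls ik t_h$ for all $h$, and
  $v^\infty\ls ik x$. An accepting run on $x_2$ is in the same state $q$ after
  $u't_1\cdots t_g$ and after $u't_1\cdots t_h$, for some $0\le g<h\le N$. Let
  $y=t_{h+1}\cdots t_Nx$. Then $v^\infty\ls ik y$, so $y\ls{i-1}k v^\infty$.
  Therefore $uv^g$, $u't_1\cdots t_g$, $v^{h-g}$, $t_{g+1}\cdots t_h$ and $y$
  form a witness.
\end{proof}

\section{A Separation Algorithm for $\Sigma_2$}\label{sec:s2}

At level $2$, the condition on $y$ concerns only its alphabet.

\begin{proposition}\label{prop:s2}
  We have $L_1\ins2L_2$ if and only if there are states $p,q$ and $B\subseteq A$
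  such that
  \[
    P_{p_0,p}\ins2P_{q_0,q},\qquad F_{p,B}\ins2P_{q,q},\qquad
    L_q\cap B^\infty\neq\emptyset .
  \]
\end{proposition}

The first two conditions are decidable by Fact~\ref{fct:sep} and
Theorem~\ref{thm:fin}, and the third is an emptiness test. This yields
Theorem~\ref{thm:main}\,$a)$.

\begin{proof}
  The relation $y\ls1k v^\infty$ is equivalent to $\al(y)\subseteq\al(v)$. So the
  three conditions provide $\Sigma_2$-witnesses of all ranks. Conversely, given
  witnesses of all ranks, some triple $(p,q,\al(v))$ occurs for infinitely many
  ranks, and this triple satisfies the three conditions. We conclude with
  Proposition~\ref{prop:wit}.
\end{proof}

\section{A Membership Algorithm for \bscd}\label{sec:b2}

Let $L$ be a regular $\omega$-language. Its \emph{residuals} are the sets
$u^{-1}L=\{x\in A^\infty\mid ux\in L\}$ for $u\in A^+$. For a residual $R$ and
$B\subseteq A$, let
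\[
  K_R=\{u\in A^+\mid u^{-1}L=R\},\qquad
  C_{R,B}=\{v\in A^+\mid v^{-1}R=R\text{ and }\al(v)=B\}.
\]

\begin{theorem}\label{thm:b2}
  $L$ is \bscd-definable if and only if for every residual $R$ and every
  $B\subseteq A$:
  \begin{enumerate}
  \item the language $K_R$ is \bscd-definable, and
  \item for all $v,z\in C_{R,B}$, we have $v^\infty\in R$ if and only if
    $z^\infty\in R$.
  \end{enumerate}
\end{theorem}

Let us check that this criterion is effective. The residual $u^{-1}L$ is
determined by the set of states that a B\"uchi automaton for $L$ reaches on $u$,
and equality of regular $\omega$-languages is decidable. So there are finitely
many residuals, and we can compute automata for them and for all $K_R$ and
$C_{R,B}$. Condition~(1) is then decidable by Theorem~\ref{thm:fin}.

For~(2), let $C=C_{R,B}$, which is closed under concatenation, and let $C^\infty$
be the set of infinite products of words of $C$. Suppose that $C^\infty$ meets
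$R$. An accepting run repeats a state at infinitely many boundaries between
factors, so $v_0v^\infty\in R$ for some $v_0,v\in C$, and then
$v^\infty\in v_0^{-1}R=R$. The same applies to the complement of $R$. Thus (2)
says that $C^\infty$ does not meet both $R$ and its complement, which is
decidable. Hence Theorem~\ref{thm:b2} implies Theorem~\ref{thm:main}\,$b)$.

In the proof, $\lesssim$ and $\cong$ stand for $\ls2k$ and $\eqv2k$.

\subsection{The Conditions are Necessary}

Assume that $L$ is a union of $\cong$-classes for some $k$. If $u\cong u'$, then
$ux\cong u'x$ for all $x\in A^\infty$, so $u^{-1}L=u'^{-1}L$. This proves~(1).

For~(2), let $R=u^{-1}L$ and $v,z\in C_{R,B}$. Taking powers, we may assume that
$v$ and $z$ are $k$-idempotent. They have the same alphabet, so absorption gives
\[
  uv^\infty\lesssim uvz^\infty\lesssim uvzv^\infty\lesssim uvzvz^\infty
  \lesssim\cdots
\]
Since $\cong$ has finite index, two consecutive terms are equivalent. Thus
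$ugv^\infty\cong ugz^\infty$ for some $g\in C_{R,B}$. As $(ug)^{-1}L=R$, we
obtain~(2).\qed

\subsection{The Conditions are Sufficient}

By~(1), we can choose $k$ such that $\cong$-equivalent nonempty words have the
same residual. Let $x\eqv2{k+1}x'$ be two $\omega$-words. It suffices to show
that $x\in L$ if and only if $x'\in L$. By Lemma~\ref{lem:lasso}, applied at rank
$k+1$ to automata for $L$ and its complement, we may assume that $x=ue^\infty$
and $x'=u'e'^\infty$, where $e,e'$ are $k$-idempotent. Replacing $u$ by $ue$ and
$u'$ by $u'e'$, we also have $u\cong ue$ and $u'\cong u'e'$.

Let $B=\al(e)$. One cut gives $x'=wy$ with $u\lesssim w$ and
$e^\infty\lesssim y$, so that $\al(y)=B$. Hence $\al(e')\subseteq B$, and by
symmetry $\al(e')=B$. Choose a prefix $s$ of $y$ such that $ws\in u'e'^{*}$. Then
$us\lesssim ws\cong u'$. Arguing symmetrically, we obtain $s,s'\in B^*$ with
\[
  us\lesssim u'\qquad\text{and}\qquad u's'\lesssim u.
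\]
Absorbing $ss'$ into $e$, we get
\[
  u\cong ue\lesssim uess'e\cong uss'e\lesssim u's'e\lesssim ue\cong u.
\]
So $u\cong u'g'$ for $g'=s'e$. Symmetrically, $u'\cong ug$ for $g=se'$.

Let $R=u^{-1}L$ and $R'=u'^{-1}L$. By the choice of $k$, we have $g^{-1}R=R'$ and
$g'^{-1}R'=R$, while $e^{-1}R=R$ and $e'^{-1}R'=R'$. Thus $e,gg'\in C_{R,B}$ and
$e',g'g\in C_{R',B}$. Using~(2) twice,
\[
  e^\infty\in R\iff(gg')^\infty\in R\iff(g'g)^\infty\in R'\iff e'^\infty\in R'.
\]
The two ends of this line say that $x\in L$ and that $x'\in L$.\qed

\section{A Separation Algorithm for $\Sigma_3$}\label{sec:s3}

We return to the setting of Section~\ref{sec:wit}. A $\Sigma_3$-witness involves
comparisons at levels $3$ and $2$, and we perform both with one question about
finite words. Let $\sep$ and $\dol$ be new letters. For states $p,q,r$ and
$B\subseteq A$, define
\[
  X=F_{p,B}\,\sep\,F_{p,B}\,\dol,\qquad
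  Y=P_{q,q}\,\sep\,P_{q,q}\,\dol,\qquad
  Z=P_{q,r}\,\sep\,F_r\,\dol .
\]

\begin{proposition}\label{prop:s3}
  We have $L_1\ins3L_2$ if and only if there are states $p,q,r$ and
  $B\subseteq A$ such that
  \begin{equation}\label{eq:test}
    P_{p_0,p}\ins3P_{q_0,q}\qquad\text{and}\qquad \dol X^+\ins3\dol Y^*ZY^* .
  \end{equation}
\end{proposition}

By Fact~\ref{fct:sep} and Theorem~\ref{thm:fin}, both conditions are decidable.
This yields Theorem~\ref{thm:main}\,$c)$. We prove the two implications in turn.

\subsection{Correctness Proof in Proposition~\ref{prop:s3}}

Call $(v,v')\in A^+\times A^+$ a \emph{block} of a word $s$ if
$\dol v\sep v'\dol$ is a factor of $s$. Suppose that $i\ge2$ and
$s\ls i{k+3}s'$. Then for every block $(v,v')$ of $s$, there is a block $(t,t')$
of $s'$ with $v\ls ik t$ and $v'\ls ik t'$. To see this, cut at the three
markers. The words $t,t'$ obtained in this way have the same alphabets as
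$v,v'$, so they belong to $A^+$.

Assume~\eqref{eq:test} and fix $k$. We look for $x_1\in L_1$ and $x_2\in L_2$
with $x_1\ls3k x_2$. Take $u\in P_{p_0,p}$ and $u'\in P_{q_0,q}$ with
$u\ls3k u'$. Take $s\in\dol X^+$ and $s'\in\dol Y^*ZY^*$ with $s\ls3{k+3}s'$, and
let $(w,z)\in P_{q,r}\times F_r$ be the block of $s'$ that comes from $Z$. Since
$s'\ls2{k+3}s$, there are a block $(v,v')$ of $s$, and then a block $(t,t')$ of
$s'$, such that
\[
  w\ls2k v\ls3k t\qquad\text{and}\qquad z\ls2k v'\ls3k t'.
\]
Note that $v,v'\in F_{p,B}$ and $wz^\infty\in L_q$.

If $(t,t')=(w,z)$, then $uvv'^\infty\ls3k u'wz^\infty$ and we are done.
Otherwise, $t,t'\in P_{q,q}$. Let $e=v'^m$ be $k$-idempotent, and let
$c=ve\in F_p$. We have $c\ls3k tt'^m$. Since $\al(c)=\al(e)$, absorption gives
\[
  wz^\infty\ls2k ve^\infty\ls2k vec^\infty=c^\infty .
\]
So $u$, $u'$, $c$, $tt'^m$ and $wz^\infty$ form a $\Sigma_3$-witness of rank $k$,
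and Proposition~\ref{prop:wit}\,(1) applies.\qed

\subsection{Completeness Proof in Proposition~\ref{prop:s3}}

Assume that $L_1\ins3L_2$ and fix $k$. Proposition~\ref{prop:wit} provides a
$\Sigma_3$-witness $p,q,u,u',v,t,y$ of rank $k+3$. Let $B=\al(v)$. By
Lemma~\ref{lem:lasso}, we may assume that $y=wf^\infty$, where $w\in P_{q,r}$ and
$f\in F_r$ is $k$-idempotent.

\medskip\noindent
{\bf Rotating the cycles.} We cut three times in
$w\cdot f\cdot f\cdot f^\infty\ls2{k+3}v^\infty$. This gives $v^\infty=bcc'x$
with
\[
  w\ls2k b,\qquad f\ls2k c,\qquad f\ls2k c',\qquad f^\infty\ls2k x .
\]
The last inequality shows that $\al(f)=\al(x)=B$. Choose $m$ and $d$ such that
$v^m=bcc'd$. One cut in $v^m\ls3{k+1}t^m$ gives $t^m=t_1t_2$ with $bc\ls3k t_1$
and $c'd\ls3k t_2$.

The word $v^m$ labels a cycle at $p$ through an accepting state. Let $\hat p$ be
the state reached on this cycle after $bc$. Similarly, let $\hat q$ be the state
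reached after $t_1$ on a cycle at $q$ labeled by $t^m$. Then
$ubc\in P_{p_0,\hat p}$ and $u't_1\in P_{q_0,\hat q}$, and
\begin{equation}\label{eq:one}
  ubc\ls3k u't_1 .
\end{equation}
Define
\[
  \hat v=c'dbc\in F_{\hat p,B},\qquad
  \hat t=t_2t_1\in P_{\hat q,\hat q},\qquad
  \hat w=t_2wf\in P_{\hat q,r}.
\]
Clearly $\hat v\ls3k\hat t$. From $c'd\ls3k t_2$ we get $t_2\ls2k c'd$, whence
$\hat w\ls2k\hat v$. Finally, $db$ is a word over $\al(f)$, so absorption gives
$f\ls2k fdbf\ls2k\hat v$.

\medskip\noindent
{\bf Building the finite words.} Let $X,Y,Z$ be the languages associated with
$\hat p,\hat q,r,B$, and let
\[
  \xi=\hat v\sep\hat v\dol\in X,\qquad
  \eta=\hat t\sep\hat t\dol\in Y,\qquad
  \zeta=\hat w\sep f\dol\in Z .
\]
We have just shown that $\zeta\ls2k\xi\ls3k\eta$. Let $\xi^h$ be $k$-idempotent.
Since $\zeta\xi^{h-1}\ls2k\xi^h$, absorption at level $3$ gives
\begin{equation}\label{eq:two}
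  \dol\xi^h\ \ls3k\ \dol\xi^h(\zeta\xi^{h-1})\xi^h\ \ls3k\
  \dol\eta^h\zeta\eta^{2h-1}.
\end{equation}
The first word is in $\dol X^+$ and the last one is in $\dol Y^*ZY^*$. Some tuple
$(\hat p,\hat q,r,B)$ occurs for infinitely many $k$. By~\eqref{eq:one}
and~\eqref{eq:two}, this tuple satisfies~\eqref{eq:test}.\qed

\section{Conclusion}

Each of the three problems of Theorem~\ref{thm:main} reduces to the same problem
over finite words, so any algorithm for the latter can be used as it stands. As
in~\cite{PPZ}, $\Sigma_3$-membership for $\omega$-languages follows, by
separating the input from its complement.

Section~\ref{sec:s3} uses the fact that absorption at level $2$ is governed by
alphabets. For this reason, the argument does not cover $\Sigma_4$, and we make
no claim about the higher levels.

\end{document}
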